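\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wdt}{wd}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{introA}{Theorem \ref{main} (informally)}
\newtheorem*{introB}{Theorem \ref{frontier} (informally)}
\newtheorem*{introC}{Theorem \ref{mp} (informally)}
\newtheorem*{introD}{Theorem \ref{composition} (informally)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\title{A Characterization of All Global Bifurcations of\\ Complex Polynomial Vector Fields}
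\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For monic and centered complex polynomial vector fields of any degree, we determine all combinatorial classes that accumulate at a given vector field, with no restriction on how its equilibrium points split. The answer depends only on the class of the vector field and on the signs of the real parts of the partial sums of its residues. It follows that every bifurcation is a composition of simple splittings of multiple points and chained homoclinic breakings. We also identify the classes whose bifurcations do not depend on the analytic invariants, and we show that the multiplicity-preserving part of the bifurcation diagram is locally a simplicial fan.

\medskip\noindent\textbf{Mathematics Subject Classification:} 37C10, 34C23, 37C29, 37F75.
\end{abstract}

\section{Introduction}

The phase portrait of a complex polynomial vector field
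\[
\xi_P=P(z)\frac{d}{dz},\qquad P(z)=z^d+a_{d-2}z^{d-2}+\dots+a_0,\quad d\geq 2,
\]
that is, of the equation $\dot z=P(z)$ in real time, is governed by its $2d-2$ separatrices at infinity. Their configuration divides the parameter space $\Xi_d\cong\C^{d-1}$ into finitely many combinatorial classes. Douady, Estrada and Sentenac \cite{DES} listed the structurally stable classes, and Branner and Dias \cite{BD} listed all of them. The present paper determines how the classes fit together: for every $\xi_0\in\Xi_d$ we find all classes that meet every neighborhood of $\xi_0$. This answers Question 1 of Dias \cite{D}.

Under perturbation, homoclinic separatrices can break and form again, and multiple equilibrium points can split. Splitting is the phenomenon that matters in applications to parabolic implosion \cite{Oud,BT}. It has been described for cubic vector fields \cite{Rou} and for certain one- and two-parameter families \cite{CR,KR}.

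In arbitrary degree, the most complete result we know is that of \cite{D}, which assumes that no equilibrium point splits. It says that such a bifurcation is a composition of rank 1 bifurcations, and that each of these is a \emph{chained homoclinic breaking}. An obstacle to removing the assumption was found in \cite{DT}: the possible outcomes of a splitting can depend on the analytic invariants of $\xi_0$, and the classes do not form a cell decomposition. We remove the assumption and describe this dependence exactly.

Sections \ref{prelim} and \ref{param} recall the classification, in which a vector field is encoded by a diagram of chords, and state the problem. Section \ref{deform} constructs deformations in rectifying coordinates that account for every sequence converging to $\xi_0$. Section \ref{zig} reads off their separatrix structure in terms of alternating sequences of chords, called \emph{zigzags}. The main theorem is proved in Section \ref{char}.

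\begin{introA}
A class meets every neighborhood of $\xi_0=\xi_{P_0}$ if and only if it is obtained by adding chords to the diagram of $\xi_0$ and choosing a compatible set of zigzags, in such a way that
\[
\Re\sum_{\zeta\in S}\Res(1/P_0,\zeta)\leq 0
\]
for every set $S$ of equilibrium points that no zigzag leaves.
\end{introA}

The same section settles when the analytic invariants matter.

\begin{introB}
All vector fields of a class have the same bifurcations if and only if no multiple point has both a strip flowing into it and a strip flowing out of it. This holds for all classes in $\Xi_d$ exactly when $d\leq3$.
\end{introB}

Section \ref{mpsec} returns to the setting of \cite{D}. It decides which chained breakings actually occur and which of them can be combined.

\begin{introC}
Near $\xi_0$, the multiplicity-preserving bifurcation diagram is the product of a cube and a complete simplicial fan. Its rank $r$ pieces correspond bijectively to the sets of $r$ pairwise compatible zigzags of homoclinic separatrices.
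\end{introC}

Section \ref{compsec} extends the decomposition theorem of \cite{D} to all bifurcations.

\begin{introD}
Every bifurcation is a composition of simple splittings, one for each new equilibrium point, followed by chained homoclinic breakings.
\end{introD}

\paragraph{Related methods}
The gluing in Section \ref{deform} is that of \cite{DES,BD} in a slanted direction; compare Boissy \cite{Boi}. The word \emph{gate} is borrowed from Oudkerk \cite{Oud}. The idea of passing to a subsequence and choosing a direction that avoids all sums of residues appears in Buff and Tan Lei \cite{BT}. Following a separatrix by means of partial sums of imaginary parts is the method of \cite{D}.

Our compatibility relation is the non-kissing relation of McConville \cite{McC} and of Palu, Pilaud and Plamondon \cite{PPP}. The fan it defines is a $g$-vector fan of the kind studied in \cite{MP,AY}. We claim no novelty for that fan as a combinatorial object, but we prove the properties we need directly. Partial sums of residues also govern the fibers of the residue map on a stratum with fixed pole orders \cite{GT,CMST}. Here the orders are allowed to change, and the object of study is the separatrix structure.

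\section{Preliminaries}\label{prelim}

Put $n=d-1$. Labels $\ell$ are taken modulo $2n$. The letter $k$ always denotes an odd label, and $j$ an even one. The facts in this section are from \cite{DES,BD,Denum}.

\paragraph{Separatrices}
The \emph{rectifying coordinate} $w=\int dz/P(z)$ turns $\xi_P$ into $d/dw$. Normalized to vanish at $\infty$, it maps a neighborhood of $\infty$ onto a disk as an $n$-fold branched cover. The preimages of the real axis continue to the \emph{separatrices} $s_\ell$, with asymptotic directions $\ell\pi/n$. The $s_k$ leave $\infty$ and the $s_j$ arrive there. The \emph{end} $e_\ell$ is the access to $\infty$ between $s_{\ell-1}$ and $s_\ell$. We have $\Im w>0$ in the odd ends and $\Im w<0$ in the even ends.

A nonperiodic trajectory, followed in either direction, reaches $\infty$ in finite time or converges to a zero of $P$. So a separatrix either \emph{lands} at a zero or is \emph{homoclinic}, $s_k=s_j=:s_{k,j}$.

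\paragraph{Zones}
The components of the complement of the closure of the separatrices are the \emph{zones}. In the coordinate $w$, a zone is a half-infinite cylinder around a center, a half-plane, or a horizontal strip. All trajectories of a strip have the same $\alpha$-limit and the same $\omega$-limit, and these two zeros are distinct. No other zone contains a trajectory joining two distinct zeros.

\paragraph{Periods}
A \emph{period} of $\xi_P$ is a number $2\pi i\sum_{\zeta\in S}\Res(1/P,\zeta)$, where $S$ is a set of zeros. There are at most $2^d$ periods. The negative of a period is a period, since all the residues add up to zero. The integral of $dz/P$ along a Jordan curve in $\widehat\C$ that avoids the zeros is a period.

\subsection{Diagrams and Transversals}

Place the label $\ell$ at the point $e^{i\pi\ell/n}$ of the unit circle. A \emph{diagram} is a set $M$ of pairwise disjoint chords $c=(k,j)$ of the closed disk, each oriented from an odd label to an even label. Labels used by no chord are \emph{free}.

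The chords cut the disk into $|M|+1$ \emph{faces}. These are the vertices of the \emph{dual tree}, whose edges are the chords. The face adjacent to $c$ on its left is its \emph{upper face}, and the one on its right is its \emph{lower face}. We write $U_c$ for the set of all faces lying to the left of $c$. In the spaces $\R^M$, the symbol $\one_c$ denotes a unit vector and $\|\cdot\|$ the $\ell^1$ norm.

Each strip has a \emph{distinguished transversal}: the segment from the rightmost end $e_k$ on its lower boundary to the leftmost end $e_j$ on its upper boundary. Equivalently, it joins the ends $e_k,e_j$ of the strip for which $s_k$ and $s_j$ land. Let $T$ be the set of these pairs $(k,j)$, and let $H$ be the set of pairs $(k,j)$ of the homoclinic separatrices. Then $T\sqcup H$ is a diagram, called \emph{the diagram of $\xi_P$}. The integrals $\beta_c$ of $dz/P$ along these curves are the \emph{analytic invariants}. They lie in the upper half-plane $\HH$ for $c\in T$ and in $\R_+$ for $c\in H$.

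\subsection{Classification}

\begin{theorem}[Branner and Dias \cite{BD}, in the form given in \cite{Denum}]\label{class}
The map $\xi\mapsto(T,H,\beta)$ is a bijection from $\Xi_d$ onto the set of triples for which $T\sqcup H$ is a diagram and $\beta\in\HH^T\times\R_+^H$. The vector field is recovered by gluing its rectified zones. The distinguished transversals and homoclinic separatrices cut the plane in the pattern of the diagram, and each face contains exactly one zero.
\end{theorem}

\section{Parameter Space and Bifurcations}\label{param}

\paragraph{Combinatorial Classes}
Two vector fields are in the same \emph{combinatorial class} if they have the same homoclinic pairs $(k,j)$ and the same partition of the remaining labels according to landing points. Equivalently, they have the same $T$ and $H$ \cite{Denum}. A class $\CC$ with $s$ strips and $h$ homoclinic separatrices has $N(\CC)=s+h+1$ distinct zeros, and it is a manifold of real dimension $2s+h$ \cite{DT}.

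\paragraph{Bifurcations}
A vector field $\xi_0\in\CC_0$ \emph{bifurcates} to a class $\CC\neq\CC_0$ if $\xi_0\in\overline\CC$. The \emph{rank} of the bifurcation is $\dim\CC-\dim\CC_0$. It is \emph{multiplicity-preserving} if $N(\CC)=N(\CC_0)$.

A multiplicity-preserving bifurcation is a \emph{chained homoclinic breaking} if homoclinics $s_{k_1,j_1},\dots,s_{k_r,j_r}$ break, any two consecutive ones bounding a common zone, while $s_{k_1,j_2},\dots,s_{k_{r-1},j_r}$ form and the other homoclinics persist. (The definition in \cite{D} also records where $s_{j_1}$ and $s_{k_r}$ land.)

\begin{question}
Given $\xi_0\in\Xi_d$, which classes $\CC$ satisfy $\xi_0\in\overline\CC$?
\end{question}

From now on $\xi_0=\xi_{P_0}$ has class $\CC_0$, diagram $M_0=T\sqcup H$ and analytic invariants $\beta^0$, and we put
\[
x^0=\Im\beta^0\in\R^{M_0}.
\]
Thus $x^0$ lists the heights of the strips on $T$ and vanishes on $H$.

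\section{Deformations in Rectifying Coordinates}\label{deform}

The zones of a vector field change under perturbation. We therefore cut the plane along trajectories of a rotated field, for which the cuts can be controlled.

\subsection{Gates}

Fix $\theta\in(0,\pi)$. The \emph{width} of $w\in\C$ is its signed distance to the line $\R e^{i\theta}$,
\[
\wdt(w)=\Re w\,\sin\theta-\Im w\,\cos\theta .
\]
Let $\HH_\theta=\{\wdt>0\}$. Given a diagram $M$ and $\beta\in\HH_\theta^M$, take the following pieces.
\begin{itemize}
\item For each $c=(k,j)\in M$, the \emph{gate} $Q_c=\{0\leq\wdt(w)\leq\wdt(\beta_c)\}$. Its left edge $L_k$ is marked at $0$, and its right edge $L_j$ is marked at $\beta_c$. Let $\gamma_c$ be the segment from $0$ to $\beta_c$.
\item For each free $k$, the half-plane $Q_k=\{\wdt\geq0\}$, with edge $L_k$ marked at $0$.
\item For each free $j$, the half-plane $Q_j=\{\wdt\leq0\}$, with edge $L_j$ marked at $0$.
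\end{itemize}
The \emph{height} of a point of $L_\ell$ is its imaginary part minus that of the marked point. For every $j$, glue the upper half of $L_j$ to the upper half of $L_{j+1}$, and the lower half of $L_j$ to the lower half of $L_{j-1}$, preserving heights. All marked points become a single point.

\begin{lemma}\label{model}
The glued surface with the field $d/dw$ is isomorphic to $\widehat\C$ minus the zeros of a unique vector field $\xi(\theta,M,\beta)\in\Xi_d$, in such a way that the marked point is $\infty$ and $s_\ell$ begins or ends at the marked point of $L_\ell$. The curves $\gamma_c$ cut the plane in the pattern of $M$, with one zero in each face. Every $\xi\in\Xi_d$ for which $e^{i\theta}\xi$ has no homoclinic separatrix equals $\xi(\theta,M,\beta)$ for exactly one pair $(M,\beta)$.
\end{lemma}

\begin{proof}
The substitution $z=e^{-i\theta/n}u$ makes $e^{i\theta}\xi$ monic and centered, and this defines a bijection of $\Xi_d$. The field $e^{i\theta}\xi$ has one separatrix in each end of $\xi$, and each of its own ends contains the germ of one $s_\ell$. If it has no homoclinic separatrix, then each boundary line of each of its zones passes through exactly one end. Its zones are then gates and half-planes glued as above, and its distinguished transversals are the $\gamma_c$, reversed. So the lemma is the case $H=\emptyset$ of Theorem \ref{class}, with the labels shifted by one.
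\end{proof}

We identify each face with the zero it contains. Put $x=\Im\beta$. The part of $Q_c$ above $\gamma_c$ lies in the upper face of $c$, and the residue theorem gives
\begin{equation}\label{flux}
x_c=2\pi\sum_{\zeta\in U_c}\Re\Res(1/P,\zeta).
\end{equation}

\paragraph{The Transit Rule}
A trajectory that enters the gate of $c=(k,j)$ at height $t$ leaves it at height $t-x_c$. Then
\begin{equation}\label{transit}
\begin{cases}
\text{it continues from $L_{j+1}$ at that height}&\text{if }t-x_c>0,\\
\text{it continues from $L_{j-1}$ at that height}&\text{if }t-x_c<0,\\
\text{it reaches $\infty$ along $s_j$}&\text{if }t-x_c=0.
\end{cases}
\end{equation}
A trajectory that enters a half-plane $Q_k$ stays in it. The rule involves only $M$ and $x$.

The trajectory crosses $\gamma_c$ exactly when $t$ and $t-x_c$ have opposite signs. The closure of $\gamma_c$ is a Jordan curve which the flow crosses in one direction only, so \emph{no trajectory crosses $\gamma_c$ twice}.

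\paragraph{Adapted Directions}
Call $\theta$ \emph{adapted} to $\xi_0$ if no nonzero period of $\xi_0$ has its argument in $[\theta,\pi)$. Every $\theta$ close enough to $\pi$ is adapted.

\begin{lemma}\label{adapted}
If $\theta$ is adapted to $\xi_0$, then $\xi_0=\xi(\theta,M_0,\beta^0)$. The strip of a chord $c\in T$ flows from the upper face of $c$ to its lower face.
\end{lemma}

\begin{proof}
A homoclinic separatrix of $e^{i\theta}\xi_0$ would give a period of argument $\theta$. Hence $\xi_0=\xi(\theta,M,\beta)$ for some $(M,\beta)$. Each $\beta_c$ has argument in $(\theta-\pi,\theta)$, and adaptedness applied to $-\beta_c$ excludes $(\theta-\pi,0)$. So $x\geq0$, and heights never increase along a trajectory.

Let $c=(k,j)$. If $x_c=0$, then $\gamma_c$ is the homoclinic $s_{k,j}$. If $x_c>0$, then $s_k$ leaves $Q_c$ at negative height, so it lands. By the same argument in backward time, $s_j$ lands. A trajectory crossing $\gamma_c$ has positive heights before the crossing and negative heights after it. It is therefore not a separatrix, and it runs from the upper face of $c$ to the lower face. Thus $\gamma_c$ is a segment in one strip joining $e_k$ to $e_j$, and it is the distinguished transversal.

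Separatrices with free labels land. Every strip joins different faces, so it crosses some $\gamma_c$. Hence the $\gamma_c$ are all the homoclinics and distinguished transversals of $\xi_0$.
\end{proof}

\subsection{Deformations Give Bifurcations}

The next lemma says that a gate of diverging width breaks into two half-planes.

\begin{lemma}\label{continuity}
Let $M'\subseteq M$ and $\beta^m\in\HH_\theta^M$. Suppose that $\beta^m_c\to\beta_c\in\HH_\theta$ for $c\in M'$, and that $\wdt(\beta^m_c)\to\infty$ for $c\in M\setminus M'$. Then $\xi(\theta,M,\beta^m)\to\xi(\theta,M',\beta)$ in $\Xi_d$.
\end{lemma}

\begin{proof}
Let $P_m$ and $P$ be the corresponding polynomials, and let $X=\widehat\C\setminus P^{-1}(0)$. For each $c=(k,j)\in M\setminus M'$, delete from the half-planes $Q_k,Q_j$ of $X$ the points at distance at least $\frac12\wdt(\beta^m_c)$ from the edge. The remaining domains $X_m$ eventually contain every compact subset of $X$.

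Define $f_m$ from $X_m$ to the surface of $P_m$ as follows. On half-planes and truncated half-planes it is the translation that matches the marked points. On $Q_c$, for $c\in M'$, it is the real linear map that fixes $e^{i\theta}$ and sends $\beta_c$ to $\beta^m_c$. These maps respect the gluing. So $f_m$ is an embedding that fixes $\infty$ and is $K_m$-quasiconformal, with $K_m\to1$.

Choose $A_m(z)=\lambda_mz+\nu_m$ so that $A_m\circ f_m$ fixes two given finite points of $X$. Uniformly quasiconformal embeddings fixing three points form a normal family whose limits are embeddings \cite[Ch.~II, \S5]{LV}. Here every limit is a conformal embedding of $X$. It is therefore a M\"obius map, and hence the identity. So $A_m\circ f_m\to\mathrm{id}$ locally uniformly on $X$.

Put $\widetilde P_m=\lambda_mP_m\circ A_m^{-1}$. On a small disk inside one piece there are primitives $\Psi$ of $dz/P$ and $\Psi_m$ of $dz/\widetilde P_m$ with
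\[
\Psi_m\circ A_m\circ f_m=\Lambda_m\circ\Psi,
\]
where the real linear maps $\Lambda_m$ tend to the identity. Thus $\Psi_m\to\Psi$ on a smaller disk. So $\widetilde P_m=1/\Psi_m'\to P$ there, and hence coefficientwise. As $P_m$ and $P$ are monic and centered, $\lambda_m^n\to1$ and $\nu_m\to0$.

Along a subsequence on which $\lambda_m\to\lambda$, we get $P_m\to P_\lambda:=\lambda^{-1}P(\lambda\,\cdot)$ and $f_m(z)\to z/\lambda$. It remains to see that $\lambda=1$. Let $q(P)$ be the point at a small fixed flat distance from $\infty$ on the separatrix of $e^{i\theta}\xi_P$ in the end $e_1$. This separatrix is the upper half of $L_1$. The point $q(P)$ depends continuously on the polynomial, and $f_m(q(P))=q(P_m)$. Hence $q(P)/\lambda=q(P_\lambda)$. The rotation $z\mapsto z/\lambda$ conjugates $\xi_P$ to $\xi_{P_\lambda}$, so it maps this separatrix of one field onto that of the other. Both have the same asymptotic direction, so $\lambda=1$.
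\end{proof}

\subsection{Deformations Cover All Perturbations}

\begin{proposition}\label{cover}
Let $\xi_m\to\xi_0$. After passing to a subsequence, there are an adapted direction $\theta$ and a diagram $M\supseteq M_0$ such that $\xi_m=\xi(\theta,M,\beta^m)$, where
\[
\beta^m_c\to\beta^0_c\quad(c\in M_0),\qquad \wdt(\beta^m_c)\to\infty\quad(c\in M\setminus M_0).
\]
If every $\xi_m$ has the same number of zeros as $\xi_0$, then $M=M_0$, and $\theta$ may be any adapted direction.
\end{proposition}

\begin{proof}
Choose $R$ so that all the polynomials $P_m$ satisfy $0<|P_m(z)|\leq2|z|^d$ for $|z|\geq R$. Consider a simple loop at $\infty$ that is a straight segment in rectifying coordinates. The integral of $dz/P_m$ along it is a period whose modulus is the flat length of the loop. This period is nonzero, so the loop cannot stay in $\{|z|>R\}\cup\{\infty\}$. Its length is therefore at least $\delta=\int_R^\infty dr/(2r^d)$.

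Let $\Pi_m$ be the set of periods of $\xi_m$ of modulus at least $\delta$. These sets have bounded size. After passing to a subsequence, the directions $p/|p|$ with $p\in\Pi_m$ accumulate only on a finite set $E$. Choose an adapted $\theta$ with $\pm e^{i\theta}\notin E$. There is then $\kappa>0$ such that
\[
|\wdt(p)|\geq\kappa|p|\geq\kappa\delta\qquad\text{for all $p\in\Pi_m$ and all large $m$.}
\]
In particular $e^{i\theta}\xi_m$ has no homoclinic separatrix. By Lemma \ref{model}, along a subsequence we have $\xi_m=\xi(\theta,M,\beta^m)$ with $M$ fixed, and each $\beta^m_c$ lies in $\Pi_m$.

By the displayed inequality, after a further extraction each $\beta^m_c$ either converges in $\HH_\theta$ or has width tending to $\infty$. Let $M'$ be the set of chords of the first kind, and let $\beta$ be their limits. Lemma \ref{continuity} gives $\xi_0=\xi(\theta,M',\beta)$. Lemmas \ref{model} and \ref{adapted} then give $(M',\beta)=(M_0,\beta^0)$.

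If the number of zeros is constant, then $|M|=|M_0|$, and the residues of $\xi_m$ converge to those of $\xi_0$. So $E$ consists of directions of nonzero periods of $\xi_0$, and every adapted $\theta$ avoids $E$.
\end{proof}

\section{The Separatrix Structure of a Deformation}\label{zig}

In this section $M$ is any diagram. We determine the class of $\xi(\theta,M,\beta)$ in terms of $x=\Im\beta$.

\subsection{Zigzags}

\paragraph{Chains}
The chord $(k',j')$ is the \emph{$+$successor} of $(k,j)$ if $k'=j+1$, and its \emph{$-$successor} if $k'=j-1$. Each chord has at most one successor and at most one predecessor of each sign. So $M$ is partitioned into \emph{$+$chains}, and also into \emph{$-$chains}. Each chain is linear or cyclic.

The chords of a $+$chain have the same upper face, and those of a $-$chain have the same lower face. A cyclic chain contains all the chords bounding that face. A linear chain starts next to a free even label of that face and ends next to a free odd label of it.

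\paragraph{Routes}
A \emph{route} is a sequence $\dots,\eta_0,c_1,\eta_1,c_2,\eta_2,\dots$ of chords and signs, in which $c_{i+1}$ is the $\eta_i$-successor of $c_i$. It continues in each direction either forever or up to a sign for which no further chord exists. By \eqref{transit}, a trajectory that meets a gate and is not a separatrix has a route. It lists the gates passed and the signs of the heights before and after each.

A \emph{block} is a finite sequence $p=(c_a,\eta_a,\dots,\eta_{b-1},c_b)$ obeying the same successor rule. We put $x(p)=x_{c_a}+\dots+x_{c_b}$. An occurrence of a block in a route is \emph{descending} if $(\eta_{a-1},\eta_b)=(+,-)$, and \emph{ascending} if $(\eta_{a-1},\eta_b)=(-,+)$. For the route of a trajectory,
\begin{equation}\label{updown}
x(p)>0\ \text{ if $p$ is descending},\qquad x(p)<0\ \text{ if $p$ is ascending}.
\end{equation}

\begin{definition}
A \emph{zigzag} of $M$ is a vector $g=\sum_{i=1}^r\epsilon_i\one_{b_i}\in\R^M$, $r\geq1$, where the signs $\epsilon_i$ alternate and, for $i<r$, the chord $b_{i+1}\neq b_i$ comes after $b_i$ in the $(-\epsilon_i)$-chain of $b_i$. In a cyclic chain, every other chord counts as coming after $b_i$.
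\end{definition}

Cross each $b_i$ from its upper to its lower face if $\epsilon_i=+$, and in the other direction if $\epsilon_i=-$. This gives a path without backtracking in the dual tree, from a face $u(g)$ to a face $v(g)$. Hence the $b_i$ are distinct, $u(g)\neq v(g)$, and
\begin{equation}\label{cut}
g(c)=[\,u(g)\in U_c\,]-[\,v(g)\in U_c\,],
\end{equation}
where a bracket is $1$ or $0$ according as the condition holds or not. The vector $g$, the pair $(u(g),v(g))$ and the signed sequence $b_1,\dots,b_r$ determine one another.

The \emph{route of $g$} changes sign from $\epsilon_i$ to $-\epsilon_i$ at $b_i$, and then follows the $(-\epsilon_i)$-chain up to the first occurrence of $b_{i+1}$. It has constant sign before $b_1$ and after $b_r$.

\begin{definition}
Two zigzags are \emph{compatible} if no block is descending in the route of one and ascending in the route of the other. A set $F$ of zigzags is \emph{compatible} if its elements are pairwise compatible. We then put
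\[
\sigma_F=\Big\{\sum_{g\in F}y_g\,g\ :\ \text{all }y_g>0\Big\},\qquad\sigma_\emptyset=\{0\}.
\]
\end{definition}

Taking blocks with a single chord, we see that compatible zigzags never have opposite signs at a chord.

\begin{lemma}\label{strips}
Let $x=\Im\beta$, and let $F(x)$ be the set of zigzags whose routes are routes of trajectories of $\xi(\theta,M,\beta)$. The strips correspond bijectively to the elements of $F(x)$. The set $F(x)$ is compatible. If $y_g(x)$ is the height of the strip of $g$, then
\begin{equation}\label{expand}
x=\sum_{g\in F(x)}y_g(x)\,g,\qquad\|x\|=\sum_{g\in F(x)}y_g(x)\,\|g\|.
\end{equation}
Moreover, every zigzag is compatible with itself.
\end{lemma}

\begin{proof}
Take a trajectory that is not a separatrix and crosses some $\gamma_c$. Say $x_c>0$; the other case is symmetric. After the crossing, it follows the $-$chain of $c$ until its next crossing. Suppose it returns to $Q_c$ first. It then enters at a negative height, lower than the first time. All later heights are those of the first turn lowered by positive constants, so there is no further crossing. Hence the next crossing, if there is one, takes place during the first turn, at a chord $c'\neq c$ with $x_{c'}<0$. There are at most $|M|$ crossings. So the route is that of a zigzag $g$, and the trajectory runs from $u(g)$ to $v(g)$. In particular it lies in a strip.

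The trajectories of any strip join two distinct zeros, so they cross some $\gamma_c$. They have the same endpoints, so they have the same zigzag.

Conversely, fix a zigzag $g$ with route $\dots,\eta_0,c_1,\eta_1,\dots$, indexed so that $c_1$ is its first sign change. Define $\Sigma_i$ by $\Sigma_0=0$ and $\Sigma_i-\Sigma_{i-1}=x_{c_i}$. The trajectory entering $Q_{c_1}$ at height $t$ follows this route if and only if
\begin{equation}\label{interval}
t>\Sigma_i\ \text{ whenever }\eta_i=+,\qquad t<\Sigma_i\ \text{ whenever }\eta_i=-.
\end{equation}
These $t$ form an interval. The corresponding trajectories fill a connected set containing no separatrix, so they lie in one strip. This proves the bijection, and $y_g(x)$ is the length of the interval \eqref{interval}.

Compatibility of $F(x)$ follows from \eqref{updown}. Suppose $x_c\neq0$. Apart from finitely many points on separatrices, $\gamma_c$ is the disjoint union of its intersections with the strips $g$ for which $g(c)\neq0$. Each such strip contributes $y_g(x)$ to the vertical extent $|x_c|$, and $g(c)$ has the sign of $x_c$. If $x_c=0$, no strip crosses $\gamma_c$. This proves \eqref{expand}.

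Finally, take $x=g$, and enter $Q_{b_1}$ at height $\epsilon_1/2$. A face on the path from $u(g)$ to $v(g)$ meets no chord of $g$ other than the adjacent ones of the path. So between $b_i$ and $b_{i+1}$ the height is $-\epsilon_i/2$. After $b_r$, the height changes only on further turns through $b_r$, and these move it away from zero. The same holds in backward time before $b_1$. This trajectory has the route of $g$, so $g$ is compatible with itself by \eqref{updown}.
\end{proof}

\subsection{The Fan of a Diagram}

\begin{lemma}\label{runs}
Let $p$ be a block and $g$ a zigzag. Then $g(p)$ is a sum of terms $0,\pm1$, one for each maximal common sub-block of $p$ and the route of $g$, counted with its positions in both. The term of a sub-block $q$ is $+1$ if $q$ is descending in the route, $-1$ if it is ascending, and $0$ otherwise. If the term is $-1$, then in $p$ the sub-block $q$ is preceded by $+$ or by nothing, and followed by $-$ or by nothing. The symmetric statement holds for a term $+1$.
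\end{lemma}

\begin{proof}
Write the route as $\dots,\eta_{a-1},c_a,\eta_a,\dots$, and regard signs as $\pm1$. Then
\[
g(c)=\sum_{a:\,c_a=c}\tfrac12(\eta_{a-1}-\eta_a),
\]
with finitely many nonzero terms. So $g(p)$ is the sum of $\frac12(\eta_{a-1}-\eta_a)$ over all pairs $(i,a)$ such that the $i$th chord of $p$ is $c_a$.

Link $(i,a)$ to $(i+1,a+1)$ when the sign after the $i$th chord of $p$ is $\eta_a$. The pairs fall into maximal runs, which are the maximal common sub-blocks. Over a run from position $a$ to position $b$ of the route, the sum telescopes to $\frac12(\eta_{a-1}-\eta_b)$. A chord and a sign determine the next chord, and also the previous one. So, by maximality, a sign of $p$ adjacent to the run is opposite to the corresponding sign of the route.
\end{proof}

\begin{proposition}\label{fan}
The cones $\sigma_F$, for $F$ compatible, partition $\R^M$, and $F(x)=F$ for $x\in\sigma_F$. Each compatible set is linearly independent, so the cones form a complete simplicial fan. All vector fields $\xi(\theta,M,\beta)$ with $\Im\beta\in\sigma_F$ lie in one class $\CC(M,F)$, which does not depend on $\theta$. This class has $|F|$ strips and $|M|-|F|$ homoclinic separatrices.
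\end{proposition}

\begin{proof}
Let $F$ be compatible, let $x=\sum_{g\in F}y_gg$ with all $y_g>0$, and fix $g\in F$. Let $p$ be a descending block of the route of $g$, and let $g'\in F$. A term $-1$ in $g'(p)$ would give, by Lemma \ref{runs}, a sub-block that is ascending for $g'$ and descending for $g$. This is excluded, also when $g'=g$. Hence $g'(p)\geq0$. Moreover $g(p)\geq1$, since $p$ itself contributes $+1$. So $x(p)\geq y_g$. Likewise $x(p)\leq-y_g$ for every ascending block $p$ of the route of $g$.

In the notation of \eqref{interval}, these inequalities say that $\Sigma_l-\Sigma_i\geq y_g$ whenever $\eta_i=+$ and $\eta_l=-$. So $g\in F(x)$ and $y_g(x)\geq y_g$. By \eqref{expand},
\[
\|x\|=\sum_{g\in F(x)}y_g(x)\|g\|\ \geq\ \sum_{g\in F}y_g\|g\|\ \geq\ \|x\|.
\]
Equality forces $F(x)=F$ and $y_g(x)=y_g$. Together with Lemma \ref{strips}, this shows that every $x$ is a positive combination of a compatible set in exactly one way. The partition and the linear independence follow. Subsets of compatible sets are compatible, so we have a fan.

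Next let $x\in\sigma_F$, and let $p$ be the block formed by some initial gates of a separatrix $s_k$. The separatrix enters $p$ at height $0$ and leaves it at height $-x(p)$. We claim that
\[
x(p)\geq0\ \Longrightarrow\ g(p)\geq0\ \text{ for all }g\in F .
\]
Otherwise Lemma \ref{runs} gives a sub-block $q$ that is ascending for some $g\in F$, so that $x(q)<0$ by \eqref{updown}. The same lemma shows that $s_k$ enters $q$ at a height $\geq0$ and leaves it at a height $\leq0$. This gives $x(q)\geq0$, a contradiction.

The claim also holds with both inequalities reversed. Consequently $x'(p)$ has the same sign (positive, negative or zero) for all $x'\in\sigma_F$. By induction on the length of $p$, the sequence of gates and signs of $s_k$ is the same throughout $\sigma_F$. The same argument applies to the final gates of each $s_j$.

These sequences tell which separatrices are homoclinic and how they are paired. For any other separatrix they tell the face in which it eventually stays, and hence the zero at which it lands. So the class is constant on $\sigma_F$. It has $|F|$ strips and $|M|+1$ zeros, which gives the number of homoclinics.
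\end{proof}

\begin{remark}
The class $\CC(M,F)$ is found by applying \eqref{transit} to each separatrix, with the integer vector $x=\sum_{g\in F}g$. The computation is finite: as in the proof of Lemma \ref{strips}, a separatrix that passes a gate twice stays in one cyclic chain from then on. Different pairs $(M,F)$ may give the same class.
\end{remark}

\section{Characterization of the Bifurcations}\label{char}

\subsection{The Classes that Accumulate at a Vector Field}

Let $M\supseteq M_0$. Each face of $M$ lies in a face of $M_0$, and so determines a zero of $\xi_0$. For a zigzag $g$ of $M$, let $\bar u(g)$ and $\bar v(g)$ be the zeros determined by $u(g)$ and $v(g)$. We say that $g$ \emph{leaves} a set $S$ of zeros if $\bar u(g)\in S$ and $\bar v(g)\notin S$.

\begin{theorem}\label{main}
For any $\xi_0\in\Xi_d$ and any combinatorial class $\CC$, the following are equivalent.
\begin{enumerate}
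\item[(1)] $\CC$ meets every neighborhood of $\xi_0$.
\item[(2)] There are a diagram $M\supseteq M_0$ and a compatible set $F$ of zigzags of $M$ such that $\CC=\CC(M,F)$ and
\[
x^0=\sum_{g\in F}y_g\,g|_{M_0}\qquad\text{for some }y_g\geq0.
\]
\item[(3)] There are a diagram $M\supseteq M_0$ and a compatible set $F$ of zigzags of $M$ such that $\CC=\CC(M,F)$ and
\[
\Re\sum_{\zeta\in S}\Res(1/P_0,\zeta)\leq0
\]
for every set $S$ of zeros of $P_0$ that no element of $F$ leaves.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Take $\xi_m\in\CC$ converging to $\xi_0$, and write $\xi_m=\xi(\theta,M,\beta^m)$ as in Proposition \ref{cover}. There are finitely many cones, so we may assume that all $\Im\beta^m$ lie in one $\sigma_F$. Then $\CC=\CC(M,F)$. The vectors $\Im\beta^m|_{M_0}$ lie in the cone generated by the $g|_{M_0}$, $g\in F$, and they converge to $x^0$. A finitely generated cone is closed, so it contains $x^0$.

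$(2)\Rightarrow(1)$. Fix an adapted $\theta$, and put $x^m=\sum_{g\in F}(y_g+1/m)\,g\in\sigma_F$. Define
\[
\beta^m_c=\Re\beta^0_c+ix^m_c\quad(c\in M_0),\qquad\beta^m_c=m+ix^m_c\quad(c\in M\setminus M_0).
\]
For large $m$ we have $\beta^m\in\HH_\theta^M$, and $\xi(\theta,M,\beta^m)\in\CC$ by Proposition \ref{fan}. These vector fields converge to $\xi_0$ by Lemmas \ref{adapted} and \ref{continuity}.

$(2)\Leftrightarrow(3)$. We prove this for each pair $(M,F)$; it is a form of the feasibility criterion for network flows \cite{Gale}. For a function $\phi$ on the zeros of $P_0$ with sum zero, put $D\phi(c)=\sum_{\zeta\in U_c}\phi(\zeta)$ for $c\in M_0$. Since the dual graph is a tree, $D$ is an isomorphism onto $\R^{M_0}$. Let $\mu(\zeta)=\Re\Res(1/P_0,\zeta)$. By \eqref{flux} and \eqref{cut},
\[
x^0=2\pi D\mu,\qquad g|_{M_0}=D\big(\one_{\bar u(g)}-\one_{\bar v(g)}\big).
\]
So (2) says that $\mu$ lies in the cone generated by the vectors $\one_{\bar u(g)}-\one_{\bar v(g)}$.

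By Farkas' lemma, this holds if and only if $\sum_\zeta\psi(\zeta)\mu(\zeta)\leq0$ for every $\psi$ such that $\psi(\bar u(g))\leq\psi(\bar v(g))$ for all $g\in F$. The indicator of a set that no element of $F$ leaves is such a $\psi$. Conversely, every such $\psi$ is a constant plus a nonnegative combination of the indicators of its superlevel sets, and no element of $F$ leaves these sets. As $\sum_\zeta\mu(\zeta)=0$, the condition is (3).
\end{proof}

The zeros of two vector fields in one class correspond to each other through the faces of their common diagram. With this identification we obtain the following.

\begin{corollary}
The classes to which $\xi_0$ bifurcates depend only on $\CC_0$ and on the signs of the numbers $\Re\sum_{\zeta\in S}\Res(1/P_0,\zeta)$. For any class $\CC$, the set $\overline\CC\cap\CC_0$ is defined by requiring the vector of strip heights to lie in a finite union of closed rational polyhedral cones. It imposes no condition on the real parts of the analytic invariants.
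\end{corollary}

\paragraph{Example 1: Splitting a Double Point}
Let $d=3$, $T=\{b\}$ with $b=(1,0)$, and $H=\emptyset$. One strip flows from a source to a double point. The only chord that can be added is $c=(3,2)$, and then $b$ and $c$ form a cyclic $-$chain. The zigzags are $\pm\one_b$, $\pm\one_c$ and $\pm(\one_b-\one_c)$.

The cones allowed by (2) are the rays of $\one_b$ and $\one_b-\one_c$, together with the three sectors adjacent to them. The sectors give structurally stable fields. The two rays give the homoclinics $s_{3,2}$ and $s_{1,2}$, respectively.

\paragraph{Example 2: Bifurcations of Negative Rank}
Let $a\geq1$ and $d=2a+2$. Let $H=\emptyset$, and let $T$ consist of the chords
\[
b_i=(4a+3-2i,\ 4a+2-2i),\qquad b_i'=(2i-1,\ 2i),\qquad1\leq i\leq a.
\]
There is one double point, with $a$ strips flowing in and $a$ strips flowing out. Add the chord $c=(2a+1,0)$. Then $b_1,\dots,b_a,c$ is a cyclic $-$chain, and $c,b_1',\dots,b_a'$ is a cyclic $+$chain.

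Put $g_i=\one_{b_i}-\one_c+\one_{b_i'}$ and $x=\sum_ig_i$. By \eqref{transit}, every trajectory entering $Q_{b_i}$ at a height in $(0,1)$ crosses $\gamma_{b_i}$, $\gamma_c$ and $\gamma_{b_i'}$. So \eqref{expand} gives $F(x)=\{g_1,\dots,g_a\}$. The resulting class has $a$ strips and $a+1$ homoclinics, and its dimension is $3a+1$.

By Theorem \ref{main}, every field of $\CC_0$ with $x^0_{b_i}=x^0_{b_i'}$ for all $i$ bifurcates to this class. Since $\dim\CC_0=4a$, the rank is $1-a$. Thus splitting a single double point can produce bifurcations of arbitrarily negative rank.

\subsection{Dependence on the Analytic Invariants}

Call a zero a \emph{relay} if it is the $\omega$-limit of one strip and the $\alpha$-limit of another. A relay is necessarily a multiple point. By Lemma \ref{adapted}, it is a face that is the lower face of one chord of $T$ and the upper face of another.

\begin{theorem}\label{frontier}
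If $\CC_0$ has no relay, then $\overline\CC\cap\CC_0\neq\emptyset$ implies $\CC_0\subseteq\overline\CC$, for every class $\CC$. If $\CC_0$ has a relay, there is a class $\CC$ such that $\overline\CC\cap\CC_0$ is nonempty and nowhere dense in $\CC_0$. In particular, the closure of every class in $\Xi_d$ is a union of classes if and only if $d\leq3$.
\end{theorem}

\begin{proof}
Suppose there is no relay. Let $\xi_0\in\overline\CC\cap\CC_0$, and take $M$, $F$ and $y_g$ as in Theorem \ref{main}(2). Compatible zigzags never have opposite signs at a chord. So whenever $y_g>0$, the vector $g|_{M_0}$ is nonnegative and supported on $T$.

By \eqref{cut}, this vector describes a path in the dual tree of $M_0$. Two consecutive edges of the path would both be crossed from the upper to the lower face, and this would give a relay. Hence $g|_{M_0}$ is $0$ or a unit vector $\one_b$ with $b\in T$. Every $b\in T$ occurs, since $x^0_b>0$. So the same pair $(M,F)$ satisfies (2) for every vector field in $\CC_0$.

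Now suppose that some face is the lower face of $b\in T$ and the upper face of $b'\in T$. Neither the $-$chain of $b$ nor the $+$chain of $b'$ contains all the chords bounding this face, so both chains are linear. The first ends next to a free label $k$ of the face, and the second starts next to a free label $j$ of it. Replace $b$ by the last chord of $T$ in its chain, and $b'$ by the first chord of $T$ in its chain. Put
\[
c=(k,j),\qquad M=M_0\cup\{c\},\qquad x=\sum_{b''\in T}\one_{b''}-\one_c .
\]
The trajectory entering $Q_b$ at height $\frac12$ is not a separatrix, because all its heights are half-integers. It crosses $\gamma_b$, $\gamma_c$ and $\gamma_{b'}$. So some $g\in F(x)$ has $\|g\|\geq3$. All the $y_g(x)$ are positive integers, by \eqref{interval}. Since $\|x\|=|T|+1$, formula \eqref{expand} gives $|F(x)|\leq|T|-1$.

Let $\CC=\CC(M,F(x))$. By Theorem \ref{main}, $\overline\CC$ contains the fields of $\CC_0$ whose strips all have height $1$. But $\CC$ has fewer than $|T|$ strips. So, by the same theorem, the height vectors of $\overline\CC\cap\CC_0$ lie in finitely many cones, each with fewer than $|T|$ generators. Their union is nowhere dense in $\R_+^T$.

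A relay requires a multiple point and at least three distinct zeros, so it requires $d\geq4$. For every $d\geq4$, the class with $T=\{(1,0),(3,4)\}$ and $H=\emptyset$ has a relay.
\end{proof}

\section{Characterization of the Multiplicity-preserving Bifurcations}\label{mpsec}

The homoclinic separatrices of $\xi_0$ form a diagram $H$ by themselves. Its $+$chains and $-$chains are the sequences of consecutive homoclinics on the lower and upper boundaries of zones, respectively.

Fix an adapted $\theta$ and a sufficiently small open cube $B\subset\C^{M_0}$ centered at $\beta^0$. Put $V=\{\xi(\theta,M_0,\beta):\beta\in B\}$. For a compatible set $F$ of zigzags of $H$, let $V_F$ be the subset of $V$ on which $\Im\beta|_H\in\sigma_F$.

\begin{theorem}\label{mp}\leavevmode
\begin{enumerate}
\item[(1)] The set $V$ is a neighborhood of $\xi_0$ among the vector fields with the same multiplicities, and $\beta$ maps it homeomorphically onto $B$. The sets $V_F$ are nonempty. They are exactly the connected components of the intersections of $V$ with the combinatorial classes.
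\item[(2)] The class containing $V_F$ has dimension $\dim\CC_0+|F|$. We have $V_{F'}\subseteq\overline{V_F}$ if $F'\subseteq F$, and $V_{F'}\cap\overline{V_F}=\emptyset$ otherwise.
\item[(3)] Let $g$ be a zigzag of $H$ with chords $(k_1,j_1),\dots,(k_r,j_r)$. In $V_{\{g\}}$ exactly these homoclinics are broken, and the new homoclinics are $s_{k_1,j_2},\dots,s_{k_{r-1},j_r}$. So the chained homoclinic breakings that occur are precisely those along zigzags of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\beta\mapsto\xi(\theta,M_0,\beta)$ is injective and continuous on the compact set $\overline B$, by Lemmas \ref{model} and \ref{continuity}. So it is a homeomorphism onto its image. The last statement of Proposition \ref{cover} shows that $V$ is a neighborhood of $\xi_0$ as claimed.

Let $\beta\in B$, $x=\Im\beta$ and $\delta=\|x|_H\|$. As $B$ is small, $\delta$ is small compared with every $x_b$, $b\in T$. We compare the transit rules of $(M_0,x)$ and $(H,x|_H)$.

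Start a trajectory of each at the same point of some $\gamma_c$ with $c\in H$. They pass the same gates at the same heights until they reach a label that is free in $H$. Suppose the trajectory of $H$ is not a separatrix and has zigzag $g$. If it reaches a free label, it does so at a height $O(\delta)$. The constant is uniform, because there are finitely many zigzags and hence a bound on the number of gates passed.

If that label is not free in $M_0$, the trajectory of $M_0$ enters a gate $Q_b$ with $b\in T$. It leaves this gate at height $-x_b+O(\delta)$, and its height then stays negative. Indeed, during one turn of the $-$chain of $b$, the chords of $H$ raise the height by at most $\delta$, while the chords of $T$ lower it, and $b$ alone lowers it by $x_b>\delta$. The same reasoning applies in backward time.

Thus the trajectory of $M_0$ has the route of a zigzag $\hat g$ that depends only on $g$ and satisfies $\hat g|_H=g$. The strips of these zigzags have total height at most $\delta$.

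Every other element of $F(x)$ is supported on $T$, where $x$ is positive. Since signs alternate in a zigzag, it is a unit vector $\one_b$. Each $b\in T$ occurs, by \eqref{expand} and $x_b>\delta$. Hence
\[
F(x)=\{\one_b:b\in T\}\ \sqcup\ \{\hat g:g\in F(x|_H)\}.
\]
By Proposition \ref{fan}, $V_F$ lies in a single class. This class has $|T|+|F|$ strips and $|H|-|F|$ homoclinics, so its dimension is $\dim\CC_0+|F|$.

The closure relations in (2) are those of the fan of $H$. Each $V_F$ is nonempty and convex in the coordinate $\beta$. If two different sets $V_F$ and $V_{F'}$ lie in the same class, then $|F|=|F'|$, so neither meets the closure of the other. This proves (1) and (2).

For (3), take $x=x^0+\varepsilon g$ with $\varepsilon>0$ small, and let $b_i=(k_i,j_i)$. The homoclinics outside the support of $g$ persist. For $i<r$, the separatrix $s_{k_i}$ leaves $Q_{b_i}$ at height $-\varepsilon g(b_i)$. It keeps this height along the chain until it reaches $b_{i+1}$, and it leaves $Q_{b_{i+1}}$ at height $0$. So $s_{k_i,j_{i+1}}$ is homoclinic. This accounts for all $|H|-1$ homoclinics of the class. Finally, a chained breaking has rank 1, so by (1) and (2) it is one of these.
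\end{proof}

\begin{corollary}
Each rank $r$ component $V_F$ is determined by the $r$ rank 1 components in its closure. It is reached from $V_\emptyset$ by exactly $r!$ sequences of components in which each is in the closure of the next and the rank increases by $1$ at each step. There is one such sequence for each ordering of $F$.
\end{corollary}

\begin{remark}
A zigzag is determined by an ordered pair of faces. So a vector field with $h$ homoclinics has at most $h(h+1)$ rank 1 components. Equality holds when all $h$ homoclinics bound one center zone.

Components cannot be replaced by classes in Theorem \ref{mp}. For $d=2$, the two ways of breaking $s_{1,0}$ lead to the same class.
\end{remark}

\section{All Bifurcations Are Compositions of Simple Splittings and Chained Breakings}\label{compsec}

\begin{definition}
Let $\xi=\xi(\theta,M,\beta)$, let $k$ and $j$ be free labels of the same face, and let $\rho\in\R$. The corresponding \emph{simple splitting} of $\xi$ is the family
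\[
\xi\big(\theta,\ M\cup\{(k,j)\},\ (\beta,\,R+i\rho)\big),\qquad R\to+\infty .
\]
\end{definition}

The half-planes $Q_k$ and $Q_j$ lie in an attracting and a repelling petal of one multiple point. The splitting truncates them and glues them to each other with vertical offset $\rho$. By Lemma \ref{continuity} the family converges to $\xi$, and by Proposition \ref{fan} it lies in one class. One multiple point separates into exactly two zeros, and the other zeros keep their multiplicities.

By Theorem \ref{frontier}, adjacency of classes cannot be tested at an arbitrary point of a class. A composition therefore has to specify the part of each intermediate class through which it passes.

\begin{theorem}\label{composition}
We have $\xi_0\in\overline\CC$ if and only if there are sets $A_0,A_1,\dots,A_{q+r}$, each contained in one class, with
\[
\xi_0\in A_0,\qquad A_{i-1}\subseteq\overline{A_i}\quad(1\leq i\leq q+r),\qquad A_{q+r}\subseteq\CC,
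\]
and with the following two properties.
\begin{enumerate}
\item[(1)] For $i\leq q$, every vector field in $A_{i-1}$ has a simple splitting that lies in $A_i$.
\item[(2)] For $i>q$, every vector field in $A_{i-1}$ bifurcates into $A_i$ by a chained homoclinic breaking.
\end{enumerate}
Here $q=N(\CC)-N(\CC_0)$ and $0\leq r\leq N(\CC)-1$.
\end{theorem}

\begin{proof}
The inclusions imply $\xi_0\in\overline\CC$. For the converse, take $M$, $F$ and $y_g$ as in Theorem \ref{main}(2), and fix an adapted $\theta$. Put $x=\sum_{g\in F}y_gg$, so that $x|_{M_0}=x^0$.

There are $q=|M|-|M_0|=N(\CC)-N(\CC_0)$ new chords. Add them one at a time to obtain diagrams $M_0\subset M_1\subset\dots\subset M_q=M$, and define
\[
A_i=\{\xi(\theta,M_i,\beta):\Im\beta=x|_{M_i}\},\qquad0\leq i\leq q.
\]
Each $A_i$ lies in one class by Proposition \ref{fan}, and $\xi_0\in A_0$ by Lemma \ref{adapted}. The chord $c\in M_i\setminus M_{i-1}$ joins two free labels of one face of $M_{i-1}$. For every field in $A_{i-1}$, the simple splitting at these labels with offset $x_c$ lies in $A_i$. This gives (1) and the inclusions for $i\leq q$.

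Let $F_0=\{g\in F:y_g>0\}$, so that $x\in\sigma_{F_0}$. Add the remaining zigzags one at a time to obtain $F_0\subset F_1\subset\dots\subset F_r=F$. Here $r\leq|F|\leq|M|=N(\CC)-1$. Define
\[
A_{q+i}=\{\xi(\theta,M,\beta):\Im\beta\in\sigma_{F_i}\},\qquad1\leq i\leq r.
\]
Then $A_{q+i}\subseteq\CC(M,F_i)$ for $0\leq i\leq r$, and $A_{q+r}\subseteq\CC$. Since $\sigma_{F_{i-1}}\subseteq\overline{\sigma_{F_i}}$, Lemma \ref{continuity} gives $A_{q+i-1}\subseteq\overline{A_{q+i}}$.

Each of these steps keeps the number of zeros and adds one strip. It is therefore multiplicity-preserving of rank 1, and by Theorem \ref{mp} it is a chained homoclinic breaking.
\end{proof}

For $q=0$, Theorem \ref{composition} gives back the decomposition theorem of \cite{D}.

\end{document}
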